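\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand\Cpx{{\mathbf C}}
\newcommand\Fb{{\mathbf F}}
\newcommand\Nats{{\mathbf N}}
\newcommand\Bc{{\mathcal B}}
\newcommand\Jc{{\mathcal J}}
\newcommand\Mc{{\mathcal M}}
\newcommand\Nc{{\mathcal N}}
\newcommand\Pc{{\mathcal P}}
\newcommand\Qc{{\mathcal Q}}
\newcommand\Vc{{\mathcal V}}
\newcommand\cfr{{\mathfrak c}}
\newcommand\eps{\epsilon}
\newcommand\id{\operatorname{id}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Tr{\operatorname{Tr}}

\begin{document}

\title{Popa algebras in arbitrary II$_1$--factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A singly generated Popa algebra is constructed that embeds as a weakly dense
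C$^*$--subalgebra of every II$_1$--factor with separable predual.
Such a factor contains a weakly dense Popa algebra with unique trace if and only if it
embeds in $R^\omega$, and the algebra can then be chosen to have Lance's weak expectation
property, real rank zero and stable rank one.
It contains a weakly dense exact Popa algebra if and only if it contains some weakly dense
exact C$^*$--algebra.
Single generation relies on the recent solution of the generator problem; the other
assertions are independent of it.
\end{abstract}
\maketitle

\section{Introduction}

Brown and Dykema~\cite{BD} found in each interpolated free group factor $L(\Fb_s)$,
$1<s<\infty$, a weakly dense, finitely generated Popa algebra relative to which the factor
has the weak expectation property (WEP).
We determine all separable II$_1$--factors that have such subalgebras, and show that
considerably more can be required of the subalgebra.
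Here a von Neumann algebra is called separable if its predual is, and $R^\omega$ is an
ultrapower of the hyperfinite II$_1$--factor $R$.
The results are the following.
\begin{enumerate}
\item[(I)] There is one singly generated Popa algebra $\Pc$ that embeds as a weakly dense
subalgebra of every separable II$_1$--factor.
In fact, a separable von Neumann algebra contains a weakly dense copy of $\Pc$ if and only
if it has no finite type~I summand (Theorem~\ref{thm:universal}).
\item[(II)] A separable II$_1$--factor has the WEP relative to a weakly dense copy of $\Pc$
if and only if it embeds in $R^\omega$ (Theorem~\ref{thm:main}).
\item[(III)] A separable II$_1$--factor contains a weakly dense Popa algebra with unique
trace if and only if it embeds in $R^\omega$.
This algebra can be chosen to be singly generated, to have real rank zero and stable rank
one, and to have the WEP as a C$^*$--algebra (Theorem~\ref{thm:main}).
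\item[(IV)] A separable II$_1$--factor contains a weakly dense exact Popa algebra if and
only if it contains a weakly dense exact C$^*$--algebra (Corollary~\ref{cor:exact}).
\item[(V)] For a cardinal $\kappa\ge2$, the factor $L(\Fb_\kappa)$ contains a weakly dense
Popa algebra if and only if $\kappa\le2^{\aleph_0}$ (Theorem~\ref{thm:nonsep}).
\end{enumerate}

Recall that a simple, unital C$^*$--algebra $A$ is a \emph{Popa algebra} if, given finitely
many $x\in A$ and $\eps>0$, one can find a nonzero finite dimensional subalgebra
$F\subseteq A$ whose unit $e$ satisfies $\|[x,e]\|<\eps$ and
$\operatorname{dist}(exe,F)<\eps$ for each of them.
Popa~\cite{Popa} asked whether $R$ is the only II$_1$--factor such an algebra can generate.
Brown~\cite{BrMem} answered this with a Popa algebra that is weakly dense in every
separable McDuff factor.
He also gave a Popa algebra with unique trace, and an exact one, generating
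non--hyperfinite factors.
The first non--McDuff examples were those of~\cite{BD}, whose generators were studied
further in~\cite{BDJ}.
All the interpolated free group factors, including $L(\Fb_\infty)$, have recently been
announced to be isomorphic~\cite{OAIfree}.
We know of no earlier result that covers, for instance, a factor with property~(T).

A von Neumann algebra $M\subseteq B(H)$ has the \emph{WEP relative to} a weakly dense
C$^*$--subalgebra $A$ if there is a unital completely positive (u.c.p.) map $B(H)\to M$
that fixes $A$ pointwise.
The map can then be taken idempotent~\cite[Theorem 2.1]{Bl}, as in~\cite{BD}.
The C$^*$--algebra $A$ has the WEP of Lance~\cite{La} if $A^{**}$ has the WEP relative
to $A$.
Brown~\cite{BrWEP} proved that a separable II$_1$--factor embeds in $R^\omega$ if and only
if it has the WEP relative to some weakly dense subalgebra.
Statements (II) and~(III) show that this subalgebra may be taken to be a fixed Popa
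algebra, or else a Popa algebra that has the WEP itself.

Our algebras are inductive limits whose connecting maps contain finite dimensional
representations as summands.
This device comes from Goodearl~\cite{Go} and Dadarlat~\cite{Da}.
In~\cite{BrMem} and~\cite{BD} the weak closure is controlled by making those summands small
in trace, and we do the same.
In both of those works, however, the rest of the connecting map has growing multiplicity,
which is why a tensor factor $R$ or an amalgamated free product appears in the weak closure.
Here it has multiplicity one.
We begin in a corner of the given factor and place the finite dimensional representations
in the complementary corner, until that is used up.

For the words ``singly generated'', and nowhere else, we use the following recent theorem.
It is proved for II$_1$--factors in the preprint~\cite[Theorem 1.2]{OAIgen}, and the
general case follows by the classical reduction of Willig~\cite{Wi}.
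\begin{enumerate}
\item[(G)] Every separable von Neumann algebra is generated by two self--adjoint elements.
\end{enumerate}
This cannot be avoided, since (I) implies~(G) for II$_1$--factors.
With ``separable'' in place of ``singly generated'', our results are proved without~(G).

The inductive systems are set up in~\S2.
The algebra $\Pc$ is constructed in~\S3, the exact algebras in~\S4 and the algebras with
unique trace in~\S5.
In~\S6 we treat weak expectations and complete the proofs of (II) and~(III).
Nonseparable factors are discussed in~\S7.

Throughout, $\tau$ is the tracial state of a II$_1$--factor, $\odot$ and $\otimes$ are the
algebraic and spatial tensor products, and r.f.d.\ means residually finite dimensional.
We write $C=C^*(\Fb_\infty)$, and $\Qc$ for the UHF algebra $\overline{\bigcup_nM_{n!}}$.
A unital C$^*$--algebra $D$ has the local lifting property (LLP) if each u.c.p.\ map from
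$D$ into a quotient C$^*$--algebra has a u.c.p.\ lift on every finite dimensional operator
system.
By Kirchberg~\cite{Ki} (see~\cite[Chapter 13]{BO}), $D$ has the WEP, respectively the LLP,
if and only if the minimal and maximal norms agree on $D\odot C$, respectively on
$D\odot B(\ell^2)$.
It follows that both properties pass to corners, to matrix algebras and to closures of
increasing unions.

\section{Inductive Limits of Residually Finite Dimensional Algebras}

In this section we describe the inductive systems that are used in the rest of the paper,
and we identify the weak closures of their limits.

Let $D$ be a unital C$^*$--algebra and let $d\in\Nats$.
A \emph{$d$--enlargement} of $D$ is a nonzero unital r.f.d.\ C$^*$--algebra $D'$ together
with $*$--homomorphisms $\beta:D\to D'$ and $\iota:M_d\to D'$ such that
$\beta(1)+\iota(1)=1$ and $\iota(1)$ is full in $D'$.

A \emph{tower} is an inductive system obtained by the following recursion from a separable,
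unital, r.f.d.\ algebra $A_1$.
Given $A_k$, first choose a unital representation $\pi_k:A_k\to M_{d(k)}$.
Then choose a separable $d(k)$--enlargement $(A_{k+1},\beta_k,\iota_k)$ of $A_k$, and let
\[
\rho_{k+1,k}=\beta_k+\iota_k\circ\pi_k:A_k\to A_{k+1}.
\]
This is a unital $*$--homomorphism.
We write $\rho_{l,k}$ and $\beta_{l,k}$ for the compositions $A_k\to A_l$, and
$\rho_{\infty,k}$ for the canonical map into the limit.

The enlargements will depend on the application, but $\pi_k$ is always chosen by the same
rule.
When $A_j$ has been constructed, fix a sequence $(t_{j,i})_{i\ge1}$ that is dense in
$A_j\odot C$ for the spatial norm.
We require
\begin{equation}\label{eq:rule}
\|(\pi_k\otimes\id)(t)\|\ge\|t\|-\tfrac1k
\qquad\text{for }t=(\rho_{k,j}\otimes\id)(t_{j,i}),\quad i,j\le k.
\end{equation}
This can be arranged.
Indeed, the finite dimensional representations of $A_k$ are separating, so they compute the
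norm of $A_k\otimes C$, and a finite direct sum of them satisfies~\eqref{eq:rule}.

\begin{prop}\label{prop:tower}
The limit $A$ of a tower is a separable Popa algebra.
If every $A_k$ has the WEP, then so does $A$.
\end{prop}

\begin{proof}
Let $\gamma_k=\rho_{\infty,k+1}\circ\iota_k$ and $p_k=\gamma_k(1)$.
Then $p_k$ is full in $A$.
In particular it is nonzero, so $\gamma_k$ is injective.
For $a\in A_k$ we have
\begin{equation}\label{eq:corner}
p_k\,\rho_{\infty,k}(a)=\rho_{\infty,k}(a)\,p_k=\gamma_k(\pi_k(a)).
\end{equation}
Hence the subalgebras $\gamma_k(M_{d(k)})$ give the approximations required of a Popa
algebra.

For $t\in A_j\odot C$ and $j\le k\le\infty$, put $t_k=(\rho_{k,j}\otimes\id)(t)$.
By~\eqref{eq:rule} and density,
\begin{equation}\label{eq:norming}
\lim_{k\to\infty}\big(\|t_k\|-\|(\pi_k\otimes\id)(t_k)\|\big)=0.
\end{equation}
A nonzero closed ideal $I$ of $A$ contains a nonzero element $\rho_{\infty,j}(a)$, for some
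$j$ and $a\in A_j$.
Applying~\eqref{eq:norming} to $a\otimes1$, we get $\pi_k(\rho_{k,j}(a))\ne0$ for large $k$.
By~\eqref{eq:corner}, $I$ meets $\gamma_k(M_{d(k)})$ nontrivially.
So $p_k\in I$ and $I=A$.
Thus $A$ is simple.

Suppose every $A_k$ has the WEP.
Then \eqref{eq:norming} and~\eqref{eq:corner} give, as $k\to\infty$,
\[
\|t_\infty\|_{\max}\le\|t_k\|_{\max}=\|t_k\|
=\|(p_k\otimes1)t_\infty\|+o(1)\le\|t_\infty\|+o(1).
\]
The elements $t_\infty$ are dense in $A\otimes_{\max}C$, so $A$ has the WEP.
\end{proof}

\begin{prop}\label{prop:rep}
Let $A$ be the limit of a tower and let $M\neq0$ be a von Neumann algebra.
Suppose $\theta_k:A_k\to M$ are $*$--homomorphisms such that
$\theta_{k+1}\circ\beta_k=\theta_k$ and $e_k:=\theta_k(1)\to1$ strongly.
Then there is a unital embedding $\Theta:A\to M$ such that
\begin{equation}\label{eq:Theta}
\Theta(\rho_{\infty,k}(a))-\theta_k(a)\in(1-e_k)M(1-e_k)\qquad(a\in A_k),
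\end{equation}
and $\Theta(A)$ generates the same von Neumann algebra as $\bigcup_k\theta_k(A_k)$.
\end{prop}

\begin{proof}
The homomorphism $\theta_{l+1}\iota_l$ maps $M_{d(l)}$ unitally into the corner of $M$ given
by $e_{l+1}-e_l$.
For $a\in A_k$, induction on $m$ shows that
\[
\theta_m(\rho_{m,k}(a))=\theta_k(a)+\sum_{l=k}^{m-1}\theta_{l+1}\iota_l\pi_l(\rho_{l,k}(a)).
\]
This is an orthogonal sum of $*$--homomorphisms, so it converges strongly as $m\to\infty$
to a unital $*$--homomorphism $A_k\to M$.
The limits are compatible with the connecting maps.
They define $\Theta$, which satisfies~\eqref{eq:Theta} and is injective because $A$ is
simple.

Clearly $\Theta(A)$ lies in the von Neumann algebra generated by $\bigcup_k\theta_k(A_k)$.
Conversely, let $a\in A_k$.
By~\eqref{eq:Theta}, $\Theta(\rho_{\infty,m}(\beta_{m,k}(a)))$ differs from $\theta_k(a)$ by
an element of $(1-e_m)M(1-e_m)$ of norm at most $\|a\|$.
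It therefore converges strongly to $\theta_k(a)$.
\end{proof}

Two of our three towers consist of corners.
Fix projections $q_1\le q_2\le\cdots$ in $\bigcup_nM_{n!}$ with $q_1\in M_2$ and
$\tr(q_k)=1-2^{-k}$.

\begin{lem}\label{lem:corners}
Let $B_1\to B_2\to\cdots$ be a system of separable, unital, r.f.d.\ algebras and unital
$*$--homomorphisms.
Suppose that $M_{n!}\subseteq B_n$ unitally, and that the connecting maps extend the
inclusions $M_{n!}\subseteq M_{(n+1)!}$.
Then there are integers $2=n(1)<n(2)<\cdots$ and a tower with $A_k=q_kB_{n(k)}q_k$, in which
$\beta_k$ is the restriction of the connecting map, having the following properties.
\begin{enumerate}
\item[(i)] For $a\in A_k$ and $l\geq k$,
\[
\rho_{l,k}(a)-\beta_{l,k}(a)\in(q_l-q_k)M_{n(l)!}(q_l-q_k).
\]
\item[(ii)] The images of the algebras $V_k=q_kM_{n(k)!}q_k$ in the limit $A$ generate a
unital, infinite dimensional UHF subalgebra $\Vc$.
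\item[(iii)] Let $\theta$ be a unital $*$--homomorphism from $\varinjlim B_n$ into a von
Neumann algebra $M\ne0$, with weakly dense range and with $\theta(q_k)\to1$ strongly.
Then the restrictions of $\theta$ to the $A_k$ induce a weakly dense embedding
$\Theta:A\to M$ satisfying~\eqref{eq:Theta}.
\end{enumerate}
\end{lem}

\begin{proof}
Given $n(k)$ and $d(k)$, take $n(k+1)>n(k)$ so large that $q_{k+1}\in M_{n(k+1)!}$ and that
$d(k)$ divides the rank of $q_{k+1}-q_k$.
Let $\iota_k$ be an embedding of $M_{d(k)}$ in $M_{n(k+1)!}$ with unit $q_{k+1}-q_k$.
This projection is full in $V_{k+1}$, hence in $A_{k+1}$, so we have an enlargement.
Part~(i) follows by induction on $l$.
It shows that $\rho_{k+1,k}$ maps $V_k$ unitally into $V_{k+1}$, which gives~(ii).
Part~(iii) follows from Proposition~\ref{prop:rep}, since $\theta(q_kbq_k)\to\theta(b)$
strongly for every $b$.
\end{proof}

\section{Construction of a Universal Popa Algebra}

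We now apply Lemma~\ref{lem:corners} to full free products.
The following familiar fact (cf.~\cite{OZ}) will reduce the number of generators.

\begin{lem}\label{lem:matrix}
If a unital C$^*$--algebra $D$ is generated by $r\ge2$ self--adjoint elements, then $M_r(D)$
is singly generated.
\end{lem}

\begin{proof}
After adding scalars, the generators $a_1,\ldots,a_r$ have pairwise disjoint spectra in
$(0,\infty)$.
Let $x=\sum_ja_j\otimes e_{jj}$ and $y=\sum_{j<r}1\otimes(e_{j,j+1}+e_{j+1,j})$.
The algebra $C^*(x+iy)$ contains each $1\otimes e_{jj}$, by functional calculus of $x$.
Compressing $y$ and $x$, we see that it contains all the matrix units and each
$a_j\otimes e_{jj}$.
\end{proof}

\begin{thm}\label{thm:universal}
There is an infinite dimensional, singly generated Popa algebra $\Pc$ with the LLP such that
the following are equivalent for every separable von Neumann algebra $M\ne0$:
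\begin{enumerate}
\item $M$ has no nonzero finite type~I summand;
\item $M$ contains a weakly dense copy of $\Pc$;
\item $M$ contains a weakly dense, infinite dimensional Popa algebra.
\end{enumerate}
\end{thm}

\begin{proof}
Let $B_n=M_{n!}*C^*(\Fb_2)$ be the full unital free product, and let $u_1,u_2$ be the
generators of $\Fb_2$.
Both free factors are r.f.d.\ and have the LLP (see~\cite{BO}).
Full unital free products preserve the first property by Exel and Loring~\cite{EL}, and the
second by Pisier~\cite{Pi}.
So $B_n$ has both.
Identifying $M_{(n+1)!}$ with $M_{n!}\otimes M_{n+1}$ and sending $u_i$ to $u_i\otimes1$
defines a $*$--homomorphism
\begin{equation}\label{eq:back}
B_{n+1}\to B_n\otimes M_{n+1}.
\end{equation}
Its composition with the canonical map $B_n\to B_{n+1}$ is $b\mapsto b\otimes1$.
Hence the canonical maps are injective, and we regard them as inclusions.

Let $A$ be the limit of the tower given by Lemma~\ref{lem:corners}, and put
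$\Pc=M_{18}(A)$.
The maps $\rho_{k+1,k}$ are injective, so $A$ is the closure of an increasing union of
algebras with the LLP.
Thus $A$ is an infinite dimensional Popa algebra with the LLP.
These properties pass to $\Pc$.

Next we count generators.
Let $w_0=q_1$, and let $w_1\in M_2$ satisfy $w_1^*w_1=q_1$ and $w_1w_1^*=1-q_1$.
Let $X\subseteq A_1$ consist of the eight elements $w_a^*u_iw_b$.
Since $w_0w_0^*+w_1w_1^*=1$, the algebra $B_n$ is generated by $M_{n!}$ and $X$ for $n\ge2$.
As $x=q_kxq_k$ for $x\in X$, compressing words in these generators shows that $A_k$ is
generated by $V_k$ and $X$.
By Lemma~\ref{lem:corners}(i), $\rho_{k,1}(x)-x\in V_k$ for $x\in X$.
Hence $A_k$ is also generated by $V_k$ and $\rho_{k,1}(X)$, and $A$ is generated by $\Vc$
and $\rho_{\infty,1}(X)$.
UHF algebras are singly generated~\cite{To}.
So $A$ has $18$ self--adjoint generators, and $\Pc$ is singly generated by
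Lemma~\ref{lem:matrix}.

Assume~(1).
Then $M$ is the sum of a type II$_1$ algebra and a properly infinite algebra, so it contains
$R$ as a unital von Neumann subalgebra.
Let $N$ be the relative commutant in $M$ of a unital copy of $M_{18}$ in $R$.
Then $M\cong M_{18}(N)$, and $N$ again contains a copy of $R$.
Embed $\Qc$ unitally in this copy, so that $q_k\to1$ strongly.
By~(G), $N$ is generated by two unitaries.
Sending $u_1$ and $u_2$ to them gives a unital $*$--homomorphism $\varinjlim B_n\to N$ with
weakly dense range.
By Lemma~\ref{lem:corners}(iii), $A$ embeds weakly densely in $N$, and (2) follows.

Clearly (2) implies~(3).
If (1) fails, then $M$ has a unital $*$--homomorphism to a matrix algebra.
An infinite dimensional simple algebra has none, so (3) fails.
\end{proof}

The same construction with $\Fb_\infty$ in place of $\Fb_2$ makes no use of~(G), because
$N$ is generated by countably many unitaries.
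It gives a separable Popa algebra with all the properties in Theorem~\ref{thm:universal}
except single generation.

\section{Exact Popa Algebras}

Starting from an r.f.d.\ algebra $D$ with a trace, Brown~\cite{BrMem} builds a Popa algebra
that generates the tensor product of $R$ with the GNS closure of $D$.
In this section we show that, when the closure is a II$_1$--factor, the tensor factor $R$
can be dispensed with.
Since $D$ may have no nontrivial projections, we replace corners by hereditary subalgebras.

Let $M$ be a II$_1$--factor, let $e\in M$ be a nonzero projection, and let
$\theta:D\to eMe$ be a unital $*$--homomorphism with weakly dense range.
We also write $\theta$ for its matrix amplifications.
For positive $g\in M_r(D)$, let $s(g)$ be the support projection of $\theta(g)$ and put
$\delta(g)=(\tau\otimes\Tr)(s(g))$.

\begin{lem}\label{lem:full}
The values $\delta(g)$, for $r\in\Nats$ and $g\in M_r(D)$ positive and full, are dense in
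$(0,\infty)$.
\end{lem}

\begin{proof}
By rescaling we may assume $e=1$.
We have $\delta(g)>0$ when $g$ is full, and $\delta$ is additive on direct sums.
So it suffices to find full elements with $\delta(g)$ arbitrarily small.

Let $(f_{ij})_{i,j=1}^n$ be matrix units in $M$ with $\sum_if_{ii}=1$.
By Kaplansky's theorem there are contractions $c_i\in D$ and a positive contraction
$h\in D$ such that $\theta(c_i)$ and $\theta(h)$ are as close as we wish to $f_{i1}$ and
$f_{11}$ in $2$--norm.
Put
\[
h_0=(2h-1)_+,\qquad y=\sum_{i=1}^nc_ih_0c_i^*,\qquad h_1=(1-2y)_+.
\]
Since $2y+h_1\ge1$, the element $h_0\oplus h_1$ is full in $M_2(D)$.
As the approximations improve, $\theta(h_0)\to f_{11}$ and $\theta(y)\to1$ in $2$--norm.
Chebyshev's inequality gives
\[
\delta(h_0)\le2\tau(\theta(h))\to2/n,\qquad\delta(h_1)\le4\|1-\theta(y)\|_2^2\to0.
\]
As $n$ is arbitrary, the lemma follows.
\end{proof}

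\begin{thm}\label{thm:rfd}
Let $D$ be a separable, unital, r.f.d.\ C$^*$--algebra and let $\theta:D\to M$ be a unital
$*$--homomorphism onto a weakly dense subalgebra of a II$_1$--factor.
Then $M$ contains a weakly dense Popa algebra that is the closure of an increasing sequence
of subalgebras, each isomorphic to a subalgebra of some $M_m(D)$.
\end{thm}

\begin{proof}
We construct a tower together with unital $*$--homomorphisms $\theta_k:A_k\to e_kMe_k$
having weakly dense range, where $0<\tau(e_k)<1$.

Choose a self--adjoint $b\in D$ with $\theta(b)$ not scalar, and a number $t$ strictly
between the endpoints of the spectrum of $\theta(b)$.
Let $a=(b-t)_+$ and $e_1=s(a)$, so that $0<\tau(e_1)<1$.
Put $A_1=\overline{aDa}+\Cpx1$ and $\theta_1(x)=e_1\theta(x)$.

Suppose $A_k$, $\theta_k$ and $d=d(k)$ are given.
By Lemma~\ref{lem:full}, applied to $\theta_k$, there is a full positive $g\in M_r(A_k)$
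with
\begin{equation}\label{eq:size}
\tfrac12(1-\tau(e_k))<d\,\delta(g)<1-\tau(e_k).
\end{equation}
Let $m=1+rd$ and regard $A_k\oplus(M_r(A_k)\otimes M_d)$ as a block diagonal subalgebra of
$M_m(A_k)$.
Define
\[
h=1\oplus(g\otimes1_d),\qquad\beta_k(x)=x\oplus0,\qquad\iota_k(y)=0\oplus(1\otimes y),
\]
and let $K=\overline{hM_m(A_k)h}$.
Then $\beta_k(A_k)\subseteq K$.
The algebra $\iota_k(M_d)$ commutes with $h$, so it multiplies $K$ into itself.
Thus
\[
A_{k+1}=K+\iota_k(M_d)
\]
is a unital C$^*$--subalgebra of $M_m(A_k)$, and in particular it is r.f.d.
The ideal of $A_{k+1}$ generated by $\iota_k(1)$ contains $0\oplus(g\otimes1_d)$.
This element is full in $M_m(A_k)$, hence in the hereditary subalgebra $K$.
So the ideal contains $\beta_k(1)+\iota_k(1)=1$, and we have a $d$--enlargement.

The projection $P=s(h)=e_k\oplus(s(g)\otimes1_d)$ commutes with $\theta_k(A_{k+1})$, and
$\theta_k(K)$ is weakly dense in $PM_m(M)P$.
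By~\eqref{eq:size} there is a row $w'\in M_{1,rd}(M)$ with $w'^*w'=s(g)\otimes1_d$ and
$w'w'^*\le1-e_k$.
The row $w=(e_k,w')$ satisfies $w^*w=P$.
Put
\[
e_{k+1}=ww^*,\qquad\theta_{k+1}(x)=w\,\theta_k(x)\,w^*\quad(x\in A_{k+1}).
\]
Then $\theta_{k+1}$ is a unital $*$--homomorphism onto a weakly dense subalgebra of
$e_{k+1}Me_{k+1}$, and $\theta_{k+1}\circ\beta_k=\theta_k$.
By~\eqref{eq:size}, $0<1-\tau(e_{k+1})<\frac12(1-\tau(e_k))$.

Hence $e_k\to1$, and the limit of the tower is a weakly dense Popa subalgebra of $M$ by
Propositions~\ref{prop:tower} and~\ref{prop:rep}.
Each $\beta_k$ is injective, so the $A_k$ embed in the limit.
By induction, each $A_k$ is a subalgebra of a matrix algebra over $D$.
\end{proof}

\begin{cor}\label{cor:exact}
If a separable II$_1$--factor $M$ contains a weakly dense exact C$^*$--algebra, then it
contains a weakly dense exact Popa algebra.
\end{cor}

\begin{proof}
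We may take the given exact algebra $E$ to be separable and unital.
It is a quotient of an exact r.f.d.\ algebra, by the following known argument
(cf.~\cite{BrQD}).
The algebra $E'=\{f\in C([0,1],E):f(0)\in\Cpx1\}$ is exact, maps onto $E$, and is
quasidiagonal by Voiculescu's theorem~\cite{Vo}.
So there is a u.c.p.\ map $\psi:E'\to\prod_jM_{k(j)}$ that is an injective
$*$--homomorphism modulo $\bigoplus_jM_{k(j)}$.
The separable r.f.d.\ algebra $D=\psi(E')+\bigoplus_jM_{k(j)}$ is a semisplit extension of
exact algebras, hence is exact, and it maps onto $E$.

Now apply Theorem~\ref{thm:rfd}.
Exactness passes to matrix algebras, subalgebras and closures of increasing unions.
\end{proof}

In particular, $L(\Gamma)$ contains a weakly dense exact Popa algebra for every countable,
exact, i.c.c.\ group $\Gamma\neq\{1\}$, such as $\Fb_n$ or $SL_3(\mathbf Z)$.

\section{Popa Algebras with Unique Trace}

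In this section $M$ is a separable II$_1$--factor that embeds in $R^\omega$.
We apply Lemma~\ref{lem:corners} to algebras of matrix sequences that lift elements of $M$.

Let $\omega$ be a free ultrafilter on $\Nats$ and put
\[
\Mc=\prod_jM_{j!},\qquad\Jc=\{x\in\Mc:\lim_{j\to\omega}\|x_j\|_2=0\},\qquad\Nc=\Mc/\Jc.
\]
For $x\in M_{n!}$, let $\hat x\in\Mc$ be the sequence equal to $0$ for $j<n$ and to $x$ for
$j\ge n$.
Modulo $\Jc$, these sequences define a unital copy of $\Qc$ in the II$_1$--factor $\Nc$.
Since $\bigcup_jM_{j!}$ is weakly dense in $R$, a diagonal argument embeds $M$ in $\Nc$.
Two unital embeddings of $\Qc$ in $\Nc$ are unitarily conjugate on each $M_{n!}$, and hence,
by another diagonal argument, on $\Qc$.
We may therefore assume $\Qc\subseteq M\subseteq\Nc$.

Let $\Bc\subseteq\Mc$ be the preimage of $M$ and let $\theta:\Bc\to M$ be the quotient map.
For $S\in\omega$, the indicator sequence $z_S$ is a central projection of $\Bc$ with
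$\theta(z_S)=1$.

\begin{lem}\label{lem:B}
There is a separable unital C$^*$--subalgebra $B\subseteq\Bc$, containing all the sequences
$\hat x$ and with $\theta(B)$ weakly dense in $M$, such that:
\begin{enumerate}
\item[(a)] $B$ has real rank zero and stable rank one;
\item[(b)] if $p,p'\in B$ are projections and $\tau(\theta(p))<\tau(\theta(p'))$, then there
is $S\in\omega$ with $z_S\in B$ and $z_Sp\precsim z_Sp'$ in $B$;
\item[(c)] $B$ has the WEP.
\end{enumerate}
\end{lem}

\begin{proof}
We first verify (a)--(c) for $\Bc$.

Since $M$ has stable rank one and $\theta$ is open, the elements $b\in\Bc$ with $\theta(b)$
invertible are dense.
Write such an element as $b=v|b|$, with $v\in\Mc$ unitary.
The image of $v$ in $\Nc$ is $\theta(b)|\theta(b)|^{-1}\in M$, so $v\in\Bc$.
Hence $b$ is the limit of the invertible elements $v(|b|+\eps)$ of $\Bc$.
If $b$ is self--adjoint, $v$ can be taken to be a symmetry commuting with $b$.
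As $M$ has real rank zero, the same argument applies to the self--adjoint part, and (a)
follows.

For~(b), the set $S=\{j:\tr(p_j)\le\tr(p'_j)\}$ belongs to $\omega$.
Take $w\in M$ with $w^*w=\theta(p)$ and $ww^*\le\theta(p')$, and lift it to
$y\in p'\Bc p$.
For $j\in S$, the partial isometry in the polar decomposition of $y_j$ extends to a matrix
$v_j$ with $v_j^*v_j=p_j$, $v_jv_j^*\le p'_j$ and $y_j=v_j|y_j|$.
Put $v_j=0$ for $j\notin S$.
Since $|y|$ maps to $\theta(p)$ and $vp=v$, the image of $v$ in $\Nc$ is $w$.
So $v\in\Bc$, and $v$ implements $z_Sp\precsim z_Sp'$.

For~(c), write $\Bc^{**}=\Jc^{**}\oplus M^{**}$.
Map $\Mc$ to the first summand by its action as multipliers of $\Jc$.
Map it to the second by the quotient map onto $\Nc$ followed by the trace--preserving
conditional expectation onto $M$.
The resulting u.c.p.\ map $\Mc\to\Bc^{**}$ fixes $\Bc$.
Since $\Mc$ is injective, $\Bc$ has the WEP.

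Now let $D\subseteq\Bc$ be a separable unital subalgebra.
By adjoining countably many elements we obtain a separable $D'\subseteq\Bc$ such that:
\begin{itemize}
\item every element of $D$ is a limit of invertible elements of $D'$, which are
self--adjoint if the element is;
\item $D'$ contains $z_S$ and a partial isometry as in~(b), for each relevant pair from a
countable dense set of projections of $D$;
\item the norm of $D'\otimes_{\max}C$ restricts to the spatial norm on $D\odot C$.
\end{itemize}
For the last point, the maximal tensor product commutes with inductive limits.
So the norm of $t\in D\odot C$ in $\Bc\otimes_{\max}C$, which is $\|t\|$, is the infimum of
its norms in $D''\otimes_{\max}C$ over separable $D''\supseteq D$.
It suffices to apply this to countably many $t$.

Start with a separable $D$ that contains the $\hat x$ and has weakly dense image.
Iterate the passage from $D$ to $D'$, and let $B$ be the closure of the union.
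Then (a) and~(c) hold.
So does~(b), since nearby projections are unitarily equivalent.
\end{proof}

The generation statement in the next lemma is close to recent and more general results on
C$^*$--algebras with comparison~\cite{BCC,ELN,Ma}, and for simple $A$ it can be deduced
from~\cite{Ma}.
We include a direct proof.

\begin{lem}\label{lem:gen}
Let $A$ be a separable, unital, weakly dense C$^*$--subalgebra of a II$_1$--factor $N$.
Suppose that $A$ has real rank zero, contains a unital infinite dimensional UHF algebra
$\Vc$, and satisfies
\begin{equation}\label{eq:comp}
\tau(p)<\tau(p')\ \Longrightarrow\ p\precsim p'\text{ in }A,
\qquad\text{for projections }p,p'\in A.
\end{equation}
Then $\tau$ is the only tracial state on $A$, and $A$ is singly generated.
\end{lem}

\begin{proof}
Any tracial state $\sigma$ agrees with $\tau$ on $\Vc$, whose projections have traces dense
in $[0,1]$.
By~\eqref{eq:comp}, $\sigma(p)\le\tau(p)$ for every projection $p\in A$.
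Applying this also to $1-p$ gives equality.
By real rank zero, $\sigma=\tau$.

Using a unital matrix subalgebra of $\Vc$, write $A\cong M_r(A')$ with $r\ge8$, where the
corner $A'$ satisfies the hypotheses of the lemma.
By Lemma~\ref{lem:matrix}, it suffices to show that any algebra $A$ satisfying these
hypotheses is generated by four elements.

Choose nonzero, pairwise orthogonal projections $f_n\in\Vc$, and let
$\eta_n=2^{-n-1}\tau(f_n)^{1/2}$.
We claim that
\begin{equation}\label{eq:small}
a\in A,\ \|a\|_2<\eta_n\ \Longrightarrow\ \|a-yz^*\|\le2^{-n}\text{ for some }y,z\in Af_n.
\end{equation}
Let $\eps=2^{-n}$, and take a self--adjoint $h\in A$ of finite spectrum with
$\|h-a^*a\|\le\eps^2/4$.
Let $p$ be its spectral projection for $(\eps^2/2,\infty)$.
Then $\|a-ap\|\le\eps$ and $pa^*ap\ge(\eps^2/4)p$.
The latter gives $\tau(p)\le4\|a\|_2^2/\eps^2<\tau(f_n)$.
So $p=zz^*$ for some $z\in Af_n$, and we may take $y=az$.

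By~(G), $N$ has a single generator $x$.
Choose $x_m\in A$ converging to $x$ in $2$--norm, with $\|x_{m+1}-x_m\|_2<\eta_{2m}$.
By~\eqref{eq:small},
\[
x_{m+1}-x_m=y_{2m}z_{2m}^*+b_m,\qquad y_{2m},z_{2m}\in Af_{2m},\quad\|b_m\|\le4^{-m}.
\]
Then $x'=x_1+\sum_mb_m$ belongs to $A$, and $x=x'+\sum_my_{2m}z_{2m}^*$ in $2$--norm.
Hence the unital C$^*$--algebra $D$ generated by $x'$ and all $y_{2m},z_{2m}$ is weakly
dense in $N$.

Let $(a_m)$ list a countable dense subset of $A$, with each element repeated infinitely
often.
Choose $a_m'\in D$ with $\|a_m-a_m'\|_2<\eta_{2m-1}$.
Apply~\eqref{eq:small} to $a_m-a_m'$ to obtain $y_{2m-1},z_{2m-1}\in Af_{2m-1}$.
Then $A$ is generated by $1$, $x'$ and all the $y_n,z_n$.
Finally, put $y=\sum_nc_ny_n$ and $z=\sum_nc_nz_n$, with $c_n>0$ small enough for norm
convergence.
Since $yf_n=c_ny_n$ and $zf_n=c_nz_n$, the algebra $A$ is generated by $x'$, $y$, $z$ and a
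generator of $\Vc$.
\end{proof}

\begin{thm}\label{thm:mono}
Every separable II$_1$--factor $M$ that embeds in $R^\omega$ contains a weakly dense, singly
generated Popa algebra $A$ that has a unique tracial state, the WEP, real rank zero, stable
rank one and the comparison property~\eqref{eq:comp}.
\end{thm}

\begin{proof}
Let $B$ be as in Lemma~\ref{lem:B}.
The family $\{S\in\omega:z_S\in B\}$ is countable, because $B$ is separable.
It is closed under intersections and contains every tail of $\Nats$.
Choose members $S_1\supseteq S_2\supseteq\cdots$ with $S_n\subseteq[n,\infty)$, such that
every member contains some $S_n$.
Let $B_n=z_{S_n}B$, with connecting maps given by multiplication by $z_{S_{n+1}}$.
These algebras are r.f.d., they contain $M_{n!}$ unitally via $x\mapsto z_{S_n}\hat x$, and
$\theta$ is compatible with the connecting maps.

Lemma~\ref{lem:corners} gives a tower whose limit $A$ we identify, via $\Theta$, with a
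weakly dense Popa subalgebra of $M$.
Each $A_k$ is a corner of $B$, so it has the WEP, real rank zero and stable rank one.
The last two properties pass to inductive limits (see~\cite{BP} and~\cite{Ri} for these
permanence properties).
The WEP passes to $A$ by Proposition~\ref{prop:tower}.
In view of Lemma~\ref{lem:gen}, it remains to prove~\eqref{eq:comp}.

Let $p,p'\in A$ be projections with $\tau(p)<\tau(p')$.
Up to unitary equivalence in $A$, they are the images of projections $f,f'\in A_k$.
Increasing $k$, we may assume $2^{1-k}<\tau(p')-\tau(p)$.
Let $f''=f+(1-q_k)$, a projection in $B_{n(k)}$.
By~\eqref{eq:Theta},
\[
\tau(\theta(f''))\le\tau(p)+2^{-k}<\tau(p')-2^{-k}\le\tau(\theta(f')).
\]
By Lemma~\ref{lem:B}(b), for large $l$ the projection $z=z_{S_{n(l)}}$ satisfies
$zf''\precsim zf'$ in $B_{n(l)}$.
Lemma~\ref{lem:corners}(i) now gives
\[
\rho_{l,k}(f)\le zf''\precsim zf'\le\rho_{l,k}(f').
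\]
The two outer projections lie in the corner $A_l$ of $B_{n(l)}$, so the subequivalence
between them holds in $A_l$.
Hence $p\precsim p'$ in $A$.
\end{proof}

\section{Weak Expectations for the Dense Subalgebras}

\begin{thm}\label{thm:main}
For a separable II$_1$--factor $M$, the following are equivalent:
\begin{enumerate}
\item $M$ embeds in $R^\omega$;
\item $M$ has the WEP relative to every weakly dense copy of $\Pc$;
\item $M$ has the WEP relative to some weakly dense C$^*$--subalgebra;
\item $M$ contains a weakly dense C$^*$--algebra with the WEP;
\item $M$ contains a weakly dense Popa algebra with a unique tracial state;
\item $M$ contains a weakly dense, singly generated Popa algebra that has a unique tracial
state, the WEP, real rank zero, stable rank one and the comparison
property~\eqref{eq:comp}.
\end{enumerate}
\end{thm}

\begin{proof}
The equivalence of (1) and~(3) is Brown's theorem~\cite{BrWEP}.
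By Theorem~\ref{thm:universal}, (2) implies~(3).
By Theorem~\ref{thm:mono}, (1) implies~(6), which contains (4) and~(5).
If $A\subseteq M\subseteq B(H)$ and $A$ has the WEP, there is a u.c.p.\ map $B(H)\to A^{**}$
fixing $A$.
Composing it with the normal map $A^{**}\to M$ shows that (4) implies~(3).

Assume~(1).
Let $\Pc\subseteq M\subseteq B(H)$, and embed $M$ in $\Nc=\Mc/\Jc$ as in~\S5.
For a finite dimensional operator system $X\subseteq\Pc$, the LLP provides a u.c.p.\ lift
$X\to\Mc$ of the inclusion $X\subseteq\Nc$.
Extend it to $B(H)$, using the injectivity of $\Mc$.
Then compose with the quotient map and the conditional expectation $\Nc\to M$.
We get a u.c.p.\ map $B(H)\to M$ that fixes $X$.
A point--ultraweak cluster point of these maps, as $X$ increases, fixes $\Pc$.
This proves~(2).

Finally, let $A$ be any Popa algebra.
For a subalgebra $F$ with unit $e$ as in the definition, compose $a\mapsto eae$ with a
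conditional expectation of $eAe$ onto $F$ and with an irreducible representation of $F$.
This produces a net of u.c.p.\ maps $\psi_\lambda$ from $A$ into matrix algebras with
\begin{equation}\label{eq:qd}
\|\psi_\lambda(ab)-\psi_\lambda(a)\psi_\lambda(b)\|\to0\qquad(a,b\in A).
\end{equation}
Every weak$^*$ cluster point of $\tr\circ\psi_\lambda$ is a tracial state.
If $A$ is as in~(5), it follows that $\tr\circ\psi_\lambda\to\tau$.
Restrict to a separable, weakly dense subalgebra of $A$ and extract a sequence from the net.
We obtain a trace--preserving $*$--homomorphism into a tracial ultraproduct of matrix
algebras, and this extends to $M$.
Thus (5) implies~(1).
\end{proof}

Theorem~\ref{thm:main} applies to $L(\Fb_s)$ for all $1<s\le\infty$, and it contains the two
properties established in~\cite{BD}.
It applies equally to property~(T) factors such as $L(SL_3(\mathbf Z))$.
There are separable II$_1$--factors that do not embed in $R^\omega$~\cite{MIP}.
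They too contain weakly dense copies of $\Pc$, but every weakly dense Popa algebra in such a
factor has more than one trace.

Corollary~\ref{cor:exact} cannot be combined with Theorem~\ref{thm:main} unless $M\cong R$.
Indeed, by~\cite{BrMem}, a separable II$_1$--factor is hyperfinite if it contains a weakly
dense exact Popa algebra that has a unique trace or admits a weak expectation.

\section{Nonseparable Factors}

The definition of a Popa algebra makes sense without separability.
We end by finding the largest number of generators for which the existence of a weakly dense
Popa algebra is guaranteed.
Let $\cfr=2^{\aleph_0}$.

\begin{thm}\label{thm:nonsep}
Every II$_1$--factor generated by at most $\cfr$ elements contains a weakly dense Popa
algebra.
If $\kappa>\cfr$, then $L(\Fb_\kappa)$ contains none.
\end{thm}

\begin{proof}
Let $B_n=M_{n!}*C^*(\Fb_\cfr)$, which is r.f.d.
Up to equivalence, its unital representations of dimension $m\cdot n!$ are parametrized by
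the product space $U(m\cdot n!)^\cfr$, and they depend point--norm continuously on the
parameter.
A product of $\cfr$ separable spaces is separable.
So $B_n$ has a countable separating family $(\sigma_{n,i})_i$ of finite dimensional
representations.
As in~\eqref{eq:back}, for each $n'\geq n$ a multiple of $\sigma_{n,i}$ extends to a finite
dimensional representation of $B_{n'}$.

Carry out the construction of Lemma~\ref{lem:corners}, with the following rule in place
of~\eqref{eq:rule}.
Take the direct sum of the extensions to $B_{n(k)}$ of the $\sigma_{n(j),i}$ with
$i,j\le k$, and let $\pi_k$ be the resulting representation of $A_k$ on the range of $q_k$.
If $0\ne a\in A_j$, then $q_j\rho_{k,j}(a)=a$, so $\pi_k(\rho_{k,j}(a))\ne0$ for large $k$.
This is the only consequence of~\eqref{eq:rule} that was used in proving that the limit is a
Popa algebra.
A II$_1$--factor with at most $\cfr$ generators contains $\Qc$ and is generated by $\cfr$
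unitaries.
Hence Lemma~\ref{lem:corners}(iii), whose proof does not involve separability, gives the
first assertion.

Now let $\kappa>\cfr$, and suppose that $A\subseteq L(\Fb_\kappa)$ is a weakly dense Popa
algebra.
Let $\sigma$ be a cluster point of $\tr\circ\psi_\lambda$, with $\psi_\lambda$ as
in~\eqref{eq:qd}.
This trace is faithful, because $A$ is simple.
For matrices $b_i$ we have $\sum_i\tr(b_ib_i^*)\le\|\sum_ib_i\otimes\overline{b_i}\|$, and
$\psi_\lambda\otimes\overline{\psi_\lambda}$ is contractive.
Therefore
\begin{equation}\label{eq:amen}
\sum_{i=1}^n\sigma(y_iy_i^*)\le\Big\|\sum_{i=1}^ny_i\otimes\overline{y_i}\Big\|
\qquad(y_i\in A).
\end{equation}

For each $\alpha<\cfr^+$, choose a contraction $x_\alpha\in A$ within $1/2$ of the
$\alpha$th free generator in $2$--norm.
These elements are distinct.
Each lies in $L(\Fb_{S_\alpha})$ for a countable set $S_\alpha\subseteq\kappa$ containing
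$\alpha$.
Since $\cfr^{\aleph_0}=\cfr$, the $\Delta$--system lemma~\cite[Theorem II.1.6]{Ku} gives
$\cfr^+$ indices and a countable set $T$ such that $S_\alpha\cap S_\beta=T$ for any two of
them.
As $L(\Fb_T)$ has cardinality $\cfr$, we may also assume that these $x_\alpha$ have the same
conditional expectation onto $L(\Fb_T)$.

Group the indices in disjoint pairs and take the differences $x_\alpha-x_\beta$.
There are uncountably many, and all are nonzero.
By faithfulness, there is $c>0$ such that infinitely many of them, $y_1,y_2,\ldots$, satisfy
$\sigma(y_iy_i^*)\ge c$.
We have $\|y_i\|\le2$, and the Fourier series of $y_i$ is supported on
$\Fb_{T\cup T_i}\setminus\Fb_T$, where the sets $T_i\subseteq\kappa\setminus T$ are pairwise
disjoint.

We finish with the usual Haagerup--type estimate.
Let $P_i$ be the projection of $\ell^2(\Fb_\kappa)$ onto the span of the reduced words whose
first letter outside $T$ belongs to $T_i$.
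The $P_i$ are pairwise orthogonal, and $(1-P_i)y_i(1-P_i)=0$.
Thus $y_i=P_iy_i+(1-P_i)y_iP_i$, and so
\[
\Big\|\sum_{i=1}^ny_i\otimes\overline{y_i}\Big\|
\le\Big\|\sum_{i=1}^nP_iy_i\otimes\overline{y_i}\Big\|
+\Big\|\sum_{i=1}^n(1-P_i)y_iP_i\otimes\overline{y_i}\Big\|\le8\sqrt n.
\]
With~\eqref{eq:amen} this gives $cn\le8\sqrt n$ for all $n$, a contradiction.
\end{proof}

\end{document}
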